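# Grid Minors and Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a graph that embeds in a fixed surface or excludes a fixed minor, treewidth is at most a constant times the side of the largest grid minor. We determine the exponent with which this constant grows. For every $\varepsilon>0$, graphs of Euler genus $\gamma$ with no $k\times k$ grid minor have treewidth $O(\gamma^{1/2+\varepsilon}k+\gamma)$, and $K_h$-minor-free graphs with no $k\times k$ grid minor have treewidth $O(h^{1+\varepsilon}k)+h^{O(1)}$. The best previous factors were $\gamma$ and $h^2$. The exponents $1/2$ and $1$ are optimal.

## 1 Introduction

Write $\operatorname{tw}(G)$ for the treewidth of a graph $G$, and $\operatorname{gm}(G)$ for the largest $k$ such that the $k\times k$ grid $\boxplus_k$ is a minor of $G$. The Grid Minor Theorem of Robertson and Seymour [22] bounds $\operatorname{tw}(G)$ by a function of $\operatorname{gm}(G)$. Chekuri and Chuzhoy [5] made this function polynomial, Chuzhoy and Tan [8] lowered the exponent to $9$, and Hajiaghayi [16] recently lowered it to $6$, all up to logarithmic factors. The function is at least $\Omega(k^2\log k)$ [25], and Dujmović, Morin, Wood and Worley [11] showed that even products of two trees need a quadratic bound.

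Minor-closed classes behave much better. Robertson, Seymour and Thomas [25] proved a linear bound for planar graphs; see [2] for the best known constant. Demaine, Fomin, Hajiaghayi and Thilikos [9] extended it to graphs of Euler genus $\gamma$, with a factor $O(\gamma)$. Demaine and Hajiaghayi [10] extended it to $H$-minor-free graphs, with a non-explicit factor depending on $h=|V(H)|$.

This factor appears in the exponent of the running time of many subexponential algorithms. Demaine and Hajiaghayi asked for its true order and suggested that it is linear in $h$. Kawarabayashi and Kobayashi [17] obtained $2^{O(h\log h)}$. Answering a question of Wood, Gorsky, Stamoulis, Thilikos and Wiederrecht [15] proved
$$\operatorname{tw}(G)=O(h^2\operatorname{gm}(G)+h^{2304}).$$
The proofs in [9] and [15] remove one handle at a time and pay $O(\operatorname{gm}(G))$ for each, so their factors are linear in the genus.

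### 1.1 Our Results

We show that the right factor is essentially the square root of the genus. Fix $\varepsilon>0$.

1. Every graph $G$ of Euler genus at most $\gamma$, where $\gamma\ge1$, satisfies
$$\operatorname{tw}(G)=O\big(\gamma^{1/2+\varepsilon}\operatorname{gm}(G)+\gamma\big)\qquad\text{(Theorem 16).}$$

2. Every surface of Euler genus $\gamma$ contains graphs $G$ with $\operatorname{gm}(G)$ arbitrarily large and
$$\operatorname{tw}(G)=\Omega\big(\sqrt\gamma\,\operatorname{gm}(G)\big)\qquad\text{(Theorem 17).}$$

3. Every $K_h$-minor-free graph $G$ satisfies
$$\operatorname{tw}(G)=O\big(h^{1+\varepsilon}\operatorname{gm}(G)\big)+h^{O(1)}\qquad\text{(Theorem 20).}$$

So for large grids the optimal factor is $\gamma^{1/2+o(1)}$ for surfaces and $h^{1+o(1)}$ for $K_h$-minor-free graphs. Theorem 20 also determines the exponent for every other non-planar excluded minor. This confirms the exponent suggested by Demaine and Hajiaghayi. We do not remove the $\varepsilon$ or the additive terms, and our additive polynomial is larger than the one in [15].

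Our starting point is the construction that Dujmović et al. [11] use for products of trees. They cut the target grid into square tiles and model each tile in its own piece of the product. A separate part of the product then acts as a switchboard, joining the tile boundaries in the correct order. The tile size is chosen so that both tasks are affordable.

We follow this plan, with handles supplying the switchboard and nearly planar regions supplying the tiles. The connections we obtain do not cross, but they may share edges. To make room for them, we work in a coarse model of the surface, each of whose edges stands for many parallel paths.

Section 2 collects definitions and known results. Section 3 proves the lower bound on $\operatorname{gm}(G)$, and Section 4 gives the matching examples. Section 5 treats excluded minors, and Section 6 lists what remains open.

## 2 Preliminaries

Graphs may have loops and parallel edges; see [19] for graphs on surfaces. A *dangling edge* has only one end, and counts towards the degree of that end. For a vertex set $S$, let $\delta(S)$ be the set of non-dangling edges leaving $S$. A set of vertices or dangling edges is *$\beta$-well-linked* if every cut with at least $j$ of its elements on each side has at least $\beta j$ edges.

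A *$k$-mesh* consists of $k$ disjoint connected subgraphs (*rows*) and $k$ disjoint connected subgraphs (*columns*) such that every row meets every column. A *$k$-wall* is a subdivision of the hexagonal grid with $k$ rows and $k$ columns; its inner faces are its *bricks*. Dangling edges attached to the tops of its columns are $1$-well-linked. A graph with a $\boxplus_k$ minor contains an $\Omega(k)$-wall, and every plane drawing of a $k$-wall has an $\Omega(k)$-subwall drawn in the usual way.

**Lemma 1** (see [21, 25])**.**

(a) If $G$ is planar, then $\operatorname{tw}(G)\le 6\operatorname{gm}(G)+5$.

(b) A graph containing a $k$-mesh has treewidth at least $k-1$.

(c) Every graph $G$ has a $1$-well-linked set of size at least $\operatorname{tw}(G)/4$. It also has a set $U$ such that deleting fewer than $\operatorname{tw}(G)/4$ vertices always leaves a component containing more than half of $U$.

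(d) Let $G$ be subcubic, with vertex weights none of which exceeds a third of the total. Then some cut with at most $3(\operatorname{tw}(G)+1)$ edges has at least a third of the weight on each side.

Let $X$ be a graph drawn without crossings in a surface. A thin neighbourhood $N(X)$ of $X$ consists of a disc for each vertex and a *band* for each edge. Let $\operatorname{rg}(X)$ be the sum of the Euler genera of the components of $N(X)$. This is the rank of the mod $2$ intersection form on the cycle space of $X$, so it is monotone under taking subgraphs. Call $X$ *flat* if $\operatorname{rg}(X)=0$, that is, if $N(X)$ embeds in the plane.

A graph $W$ is *$c$-drawn in $X$* if it is drawn in $N(X)$ without crossings, its vertices lie in distinct vertex discs, and each band is traversed at most $c$ times.

The next lemma is a version of the usual max-cut argument.

**Lemma 2.** Every drawn graph $X$ has a spanning subgraph $X'$ that keeps at least half of every cut and has $N(X')$ orientable. It also has a flat spanning subgraph that keeps at least a $2^{-\operatorname{rg}(X)}$ fraction of every cut.

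*Proof.* Every linear functional $\phi$ on the cycle space has the form $Z\mapsto|Z\cap F| \bmod 2$ for some edge set $F$. Adding a cut to $F$ does not change $\phi$, so a smallest such $F$ contains at most half of every cut. Also, $\phi$ vanishes on the cycles of $X-F$.

For the first claim, let $\phi$ detect one-sided cycles. For the second, let $\phi$ be a non-zero functional given by intersection with a fixed cycle. Then $\operatorname{rg}(X-F)<\operatorname{rg}(X)$, and we repeat. ∎

We use the following results as black boxes. The first combines the degree-3 sparsifier of [4] with the path-of-sets theorem of [5] for length two.

**Theorem 3** ([4, 5])**.** Every graph of treewidth at least $k$ has a subcubic topological minor with $O(k^4)$ vertices that contains the following: disjoint connected subgraphs $Y_1$ and $Y_2$, and $k/(\log k)^{O(1)}$ disjoint $Y_1$–$Y_2$ paths whose ends are $1$-well-linked in each $Y_i$.

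**Theorem 4.** In a graph with at most $n$ vertices and unit edge capacities, the following hold.

(a) (Leighton and Rao [18]) If $T$ is $\beta$-well-linked, then $1/|T|$ units of flow can be sent between every ordered pair in $T$ simultaneously, with congestion $O(\beta^{-1}\log n)$.

(b) (Räcke [20]) There is a laminar family $\mathcal L$ of vertex sets with the following property. Any single-commodity demands whose net value in each $S\in\mathcal L$ has absolute value at most $|\delta(S)|$ can be routed with congestion $O(\log^3 n)$.

(c) (Chen et al. [6]) Suppose some vertices are sinks and the others have positive supplies. Suppose the supplies can be routed to the sinks so that each vertex handles at most $\kappa$ units. Then the vertices can be partitioned into connected sets, each with exactly one sink and with total supply at most $\kappa(1+\ln n)$.

**Theorem 5** (Chang et al. [3])**.** There is an integer $\alpha_0$ with the following property. Let $K$ be a set of vertices in a connected planar graph with distance function $d$. Then there is a minor with vertex set $K$, each branch set containing its own vertex of $K$, such that giving each edge $xy$ length $d(x,y)$ makes all distances at most $\alpha_0 d$.

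## 3 The Lower Bound

### 3.1 Well-Linked Graphs Contain Routers or Tiles

Fix $0<\varepsilon\le 1/100$, and put $j=\lceil 2/\varepsilon\rceil$ and $\lambda=2j$. Let $n$ be large in terms of $\varepsilon$, and put $L=\ln(1+3n)$. We write $a\lesssim b$ if $a\le bL^{C}$ for a constant $C$ depending only on $\varepsilon$.

In this subsection, $Y$ is a connected subcubic drawn graph with at most $n$ vertices and with $N(Y)$ orientable. It has a $1$-well-linked set $T$ of $w\ge n^{1/6}$ dangling edges, called *terminals*. Let $\tau(S)$ be the number of terminals at a vertex set $S$, and define
$$\mu(S)=|\delta(S)|+\tau(S)/32 .$$

Fix a scale $s$ with $1\le s\le\sqrt w$. A connected vertex set $S$ is *admissible* if $\operatorname{rg}(Y[S])<\lambda$ or $\mu(S)\le s$. Choose a partition of $V(Y)$ into admissible sets $C$ that minimises $\sum_C f(\mu(C))$, where
$$f(x)=x\big(1+\ln(1+x)/L\big),$$
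and call its parts *clusters*. Potentials of this kind are used by Chekuri and Chuzhoy [5]; what we add is the condition on genus. For a union $U$ of clusters, let $\operatorname{vol}(U)$ be the sum of $\mu(C)$ over the clusters $C\subseteq U$.

**Lemma 6.**

(a) Every admissible union $S$ of clusters has $\operatorname{vol}(S)\le2\mu(S)$.

(b) Suppose a cluster is partitioned into $C_1$ and $C_2$ with $e$ edges between them, and let $a_i=\mu(C_i)-e$. Then $e\ge\min\{a_1,a_2\}/(20L)$.

(c) If a union $U$ of clusters has $\operatorname{vol}(U)>4\mu(U)$, then it contains a connected union of $O(\lambda L)$ clusters that has $\operatorname{rg}\ge\lambda$.

*Proof.* (a) We have $x\le f(x)\le2x$ for $0\le x\le 3n$, and merging the clusters in $S$ cannot lower the potential.

(b) Suppose $a_1\le a_2$ and $1\le e<a_1/(20L)$, and let $a=a_1+a_2$. Then $\mu(C_2)\le a$ and $\ln(1+\mu(C_1))\le\ln(1+a)-\frac12$. Hence
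$$f(\mu(C_1))+f(\mu(C_2))\le f(a)+4e-a_1/(2L)<f(a).$$
The components of $Y[C_1]$ and $Y[C_2]$ are admissible, and $f$ is superadditive. So splitting the cluster into these components lowers the potential, a contradiction.

(c) Contract the clusters, and repeatedly remove a ball from what remains of $U$. Grow each ball until the number of edges from it to the other remaining clusters of $U$ is at most a tenth of its volume. Each growth step multiplies the volume by at least $1.1$, so the radius is $O(L)$.

The values of $\mu$ on the balls sum to at most $\mu(U)+\operatorname{vol}(U)/5$. If all the balls were admissible, then (a) would give $\operatorname{vol}(U)\le\frac{10}{3}\mu(U)$. So some ball has $\operatorname{rg}\ge\lambda$.

Take a spanning tree of this ball that spans each cluster and contracts to a breadth-first tree. Its fundamental cycles form a basis of the cycle space, so the intersection form has rank at least $\lambda$ on some set of at most $2\lambda$ of them. These cycles lie in the clusters along at most $4\lambda$ paths to the root. ∎

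A cluster is *big* if $\mu(C)>2s$. A big cluster has $\operatorname{rg}<\lambda$. Applying Lemma 6(a) to a component gives
$$\mu(S)>s\quad\text{for every union $S$ of clusters that contains a big cluster.}\tag{1}$$
Say that $Y$ is *$s$-tiled* if every union of clusters that contains all the big clusters has $\mu\ge w/64$. When this fails, $Y$ is a switchboard.

**Lemma 7.** There is a constant $c=c(\varepsilon)$ with the following property. If $Y$ is not $s$-tiled, then there is $T'\subseteq T$ with $|T'|\gtrsim w/(sn^{\varepsilon})$ such that, for every matching on $T'$, the matched pairs can be joined by disjoint curves in $N(Y)$ that together traverse each band at most $c$ times.

*Proof.* Let $A$ be a union of clusters that contains all the big clusters, with $\mu(A)$ minimum. Then $\mu(A)<w/64$, so $\tau(A)<w/2$.

For a union $U$ of clusters disjoint from $A$, let $\partial(U)$ be the number of edges from $U$ to $V(Y)\setminus(A\cup U)$. Since $\mu(A\cup U)\ge\mu(A)$, we have $2\partial(U)\ge|\delta(U)|-\tau(U)/32$. If $\tau(U)\le w/2$, then $\tau(U)\le|\delta(U)|$, and therefore
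$$\tau(U)\le3\partial(U)\quad\text{and}\quad\mu(U)\le3\partial(U).\tag{2}$$

*Partitioning $Y-A$.* A *router* is a connected union of clusters outside $A$ that has $\operatorname{rg}\ge\lambda$ and consists of at most as many clusters as in Lemma 6(c). Choose a maximal family of disjoint routers. Let $U$ be any union of the remaining clusters outside $A$. Then $\operatorname{vol}(U)\le4\mu(U)$ by Lemma 6(c).

We claim that $\operatorname{vol}(U)\le12\partial(U)$. If $\tau(U)\le w/2$, this follows from (2). Otherwise, note that each cluster in $U$ has at most $64s\le w/2$ terminals, so $\operatorname{vol}(U)\ge\tau(U)>w/2$. Then
$$\operatorname{vol}(U)\le4\partial(U)+3w/16\le4\partial(U)+\tfrac38\operatorname{vol}(U),$$
which proves the claim.

Contract the clusters of $Y-A$. By the max-flow min-cut theorem, the remaining clusters $C$ can each send $\mu(C)$ units to the routers, simultaneously and with congestion $12$. Each cluster handles $O(s)$ units. Apply Theorem 4(c), with the clusters of the routers as sinks. This partitions $Y-A$ into connected *parts*, each of which contains a router and has volume $\lesssim s$.

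*Choosing paths.* Contract the parts. Let $T_0$ be the set of terminals outside $A$, so $|T_0|>w/2$. By (2), $T_0$ is $\frac13$-well-linked in the contracted graph.

Theorem 4(a) gives each $x\in T_0$ a random path to a uniformly random $z\in T_0$. Let $q_x(P)$ be the probability that this path meets the part $P$. Then $\sum_xq_x(P)\lesssim s$. Choose $p\gtrsim1/(sn^\varepsilon)$ so that $p\sum_xq_x(P)\le n^{-\varepsilon}$ for every $P$. Put each terminal of $T_0$ into $T'$ independently with probability $p$.

For each possible $T'$, fix a matching on $T'$ that cannot be routed as claimed, if there is one. As in Valiant–Brebner routing [26], let each matched pair independently choose a common uniform $z$ and join both of its terminals to $z$ by their random paths.

Given $T'$, the probability that the walks of $j$ different pairs all meet $P$ is at most $\sum_J\prod_{x\in J}q_x(P)$, where $J$ ranges over the $j$-subsets of $T'$. The expectation of this sum is at most $(p\sum_xq_x(P))^j\le n^{-2}$. So there is an outcome in which $|T'|\ge pw/4$ and every part meets fewer than $j$ walks. Shorten these walks to paths.

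*Removing crossings.* Within each part we must join fewer than $j$ pairs of points on its outgoing bands by disjoint curves. Keep a spanning tree of the part, together with at most $2\lambda$ further edges chosen so that $\operatorname{rg}\ge\lambda$. Prune unused leaves and suppress vertices of degree $2$. What remains has size bounded in terms of $j$.

In a connected surface of positive genus, any two boundary points are joined by a non-separating arc. Cutting along it lowers the Euler genus by at most $2$. Since $\lambda=2j$, the required curves exist. There are only finitely many configurations, so the number of traversals of a band is bounded by a constant $c(\varepsilon)$.

Thus the matching fixed for this $T'$ can be routed, and so every matching on $T'$ can be routed. ∎

When $Y$ is $s$-tiled, a few big clusters can feed any given set of terminals.

**Lemma 8.** Suppose $Y$ is $s$-tiled, and let $T'\subseteq T$ have size $F\ge n^\varepsilon$. Then for some $m$ and $z$ with $mz\gtrsim F$ and $z\gtrsim\min\{s,F\}$, there are $m$ big clusters and $z$ paths from each of them to $T'$. All the paths are edge-disjoint, and each meets the $m$ clusters only in its first vertex.

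*Proof.* Contract the clusters, and give each terminal capacity $1/32$. Since $Y$ is $s$-tiled, there is a flow of value $w/64$ from the big clusters to $T$. Scale it to have value $F$; each terminal now receives at most $2$ units. Using the well-linkedness of $T$, redistribute it so that each terminal of $T'$ receives one unit. The congestion is $O(1)$.

Order the clusters so that every set in the family $\mathcal L$ of Theorem 4(b) is an interval. In this order, divide the supply into $m_0=\lceil F/s\rceil$ equal consecutive portions. Move each portion to the big cluster where it ends.

The net change in any $S\in\mathcal L$ is at most $s$. It is zero unless both $S$ and its complement contain a big cluster. In that case one of the two has at most $w/2$ terminals, so (1) gives $|\delta(S)|\ge s/2$. By Theorem 4(b), at most $m_0$ big clusters can send $F$ units to $T'$ with congestion $\lesssim1$.

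By Lemma 6(b), this flow can be routed through the other clusters at the cost of a further factor $O(L)$. By integrality there are $\gtrsim F$ edge-disjoint paths in $Y$ from the chosen clusters to $T'$. Start each path at its last vertex in a chosen cluster.

Discard the clusters that start fewer than half the average number of paths. Group the others by the number of paths they start, rounded down to a power of two, and keep the group with the most paths. Since $F/m_0\ge\min\{s,F\}/2$, the result follows. ∎

An *$e$-tile* is a connected flat subcubic graph with $4e$ dangling edges, all on one boundary component of its neighbourhood. These edges form four consecutive groups of size $e$, called north, east, south and west. There must be $e$ disjoint north–south paths and $e$ disjoint west–east paths. By planarity these paths form an $e$-mesh.

The next proof adapts Chuzhoy's use of minimum balanced cuts [7].

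**Lemma 9.** There is $\beta\gtrsim1$ with the following property. Let $C$ be a big cluster, let $Z$ be a set of terminals at $C$ and edges of $\delta(C)$, and suppose $e=\lfloor\beta|Z|\rfloor\ge1$. Then $Y[C]$ contains an $e$-tile whose dangling edges extend, by disjoint paths in $Y[C]$ outside the tile, to distinct edges of $Z$.

*Proof.* Regard $Z$ as a set of dangling edges. By Lemmas 6(b) and 2, it is $\beta'$-well-linked in a connected flat spanning subgraph $C'$ of $Y[C]$, where $\beta'=2^{-\lambda}/(640L)$. Put $\beta=\beta'/16$.

Partition $C'$ into two connected sets $J$ and $K$, each with at least $|Z|/4$ edges of $Z$, so that the set $E$ of edges between them is smallest. Such a partition exists because $C'$ has a subcubic spanning tree. Assume that $J$ has at least half of $Z$.

We claim that $E$ is $1$-well-linked in $C'[J]$. Otherwise there is a violating partition $(J_1,J_2)$. We may take both sides to be connected, by passing to a component of the lighter side and then to a component of its complement. Both sides have edges to $K$, and one of them, say $J_1$, has at least $|Z|/4$ edges of $Z$. Then $(J_1,K\cup J_2)$ is a better partition, a contradiction.

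There are at least $\beta'|Z|/4\ge4e$ edge-disjoint paths from the edges of $Z$ at $K$ to those at $J$. They are vertex-disjoint because the graph is subcubic. Stop $4e$ of them at their first edges in $E$. Since $C'$ is flat and $K$ is connected, these edges lie on one boundary component of $N(C'[J])$. By the claim and Menger's theorem, they make $C'[J]$ an $e$-tile. ∎

### 3.2 Joining the Tiles

**Lemma 10.** For every $\varepsilon>0$ there are $c$ and $k_0$ with the following property. If $X$ is a subcubic drawn graph of treewidth at least $k\ge k_0$, then some flat subcubic graph of treewidth at least $k^{1/2-\varepsilon}$ is $c$-drawn in $X$.

*Proof.* It suffices to obtain the exponent $\frac12-6\varepsilon$ for $\varepsilon\le1/100$. By Lemmas 2 and 1(c, d), we may assume that $N(X)$ is orientable, at the cost of a constant factor in treewidth.

Apply Theorem 3, and treat each of the $w\gtrsim k$ connecting paths as a terminal of both $Y_1$ and $Y_2$. Section 3.1 applies to both graphs with $n=k^5$. Consider the scales $s=2^in^\varepsilon\le\sqrt w$, for $i\ge0$.

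If $Y_1$ is $s$-tiled at the largest scale, then it has a big cluster. Lemma 9 then gives a flat subgraph of treewidth $\gtrsim\sqrt w$, and we are done.

Otherwise, let $s$ be the smallest scale at which one of the two graphs, say $Y_2$, is not $s$-tiled. Let $T'$ be the set given by Lemma 7 for $Y_2$, and let $F=|T'|\gtrsim w/(sn^\varepsilon)$. We find $m$ disjoint $e$-tiles in $Y_1$, whose dangling edges extend by disjoint paths outside the tiles to $T'$, such that
$$me^2\gtrsim w/n^{2\varepsilon}.\tag{3}$$

- If $s=n^\varepsilon$, split a spanning tree of $Y_1$ into $\Omega(F)$ disjoint subtrees, each with at least four terminals from $T'$. Each subtree gives a $1$-tile.
- If $s>n^\varepsilon$, then $Y_1$ is $(s/2)$-tiled. Lemmas 8 and 9 give $me\gtrsim F$ and $e\gtrsim\min\{s,F\}$. This implies (3), since $Fs\gtrsim w/n^\varepsilon$ and $F\gtrsim\sqrt w/n^\varepsilon$.

Let $r=\lfloor\sqrt m\rfloor$. Place $r^2$ of the tiles in a square array in the plane, preserving orientation. Match the dangling edges on facing sides of neighbouring tiles in order. This defines a matching on $T'$, which we realise by curves in $N(Y_2)$.

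The resulting graph $W$ is $c$-drawn in $X$. Since $N(X)$ is orientable, $N(W)$ is determined by the rotations at the vertices, so $W$ is flat. The paths across the tiles combine into an $re$-mesh. By (3), $\operatorname{tw}(W)\ge re-1\ge k^{1/2-6\varepsilon}$. ∎

### 3.3 Coarsening a Surface

Let $G$ be a connected graph, cellularly embedded in a surface $\Sigma$ whose Euler genus is between $1$ and $\gamma$. Let $B$ be its barycentric subdivision, so each face of $B$ is a triangle with one side on $G$. Let $M$ be the cubic dual of $B$; we identify its vertices with these triangles. Contracting the triangles around each vertex of $G$ shows that $G$ is a minor of $M$.

Fix a positive integer $t$, and put $\alpha=7\alpha_0$ and $R=3\alpha t$. Until Theorem 16, we assume that *every non-contractible cycle of $B$ has length at least $2R$*. The implied constants in this subsection are absolute.

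The *shadow* of a subgraph of $M$ is the union of its closed triangles.

**Observation 11.** Suppose $M$ has a $k$-mesh in which distinct rows have disjoint shadows, distinct columns have disjoint shadows, and the union of all the shadows embeds in the plane. Then $\operatorname{gm}(G)=\Omega(k)$.

*Proof.* Replace each triangle by its side on $G$. The sides of adjacent triangles intersect, so we obtain a planar $k$-mesh in a subdivision of $G$. Apply Lemma 1(a, b). ∎

Let $\Gamma$ be a subgraph of $B$ with the fewest edges such that $\Sigma\setminus\Gamma$ is an open disc. This is a minimum cut graph in the sense of [12]. It has minimum degree at least $2$. By Euler's formula, it is the union of at most $3\gamma$ *branches*: paths, possibly closed, whose interior vertices have degree $2$ in $\Gamma$.

Cutting along $\Gamma$ gives a closed disc $D$, triangulated by a plane graph $B_D$. Let $d$ denote distance in $B_D$. The boundary of $D$ consists of two copies of each branch, which we call *sides*. For a boundary vertex $x$, let $r(x)$ be the distance along its side to the nearer end of that side.

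Let $M_D$ be obtained from $M$ by deleting the edges that cross $\Gamma$. Given a wall in $M_D$, take a subwall drawn in the usual way. Its interior rows and columns, taken three apart, have shadows that avoid $\partial D$ and satisfy Observation 11. Hence
$$\operatorname{tw}(M_D)=O(\operatorname{gm}(G)).\tag{4}$$

**Lemma 12.** If $x$ and $y$ are boundary vertices with $d(x,y)<\min\{r(x),R\}$, then they lie on the same side, at distance $d(x,y)$ along it.

*Proof.* Split a shortest path at its boundary vertices and use induction. It then suffices to consider a path $P$ from $x$ to $y$, of length $\ell<\min\{r(x),R\}$, that runs through the interior of $D$. This path splits $D$ into two discs. Let $\sigma^-$ and $\sigma^+$ be the two subpaths of the branch that start at $x$ and have length $\ell+1$.

Suppose that $y$ is not a copy of an interior vertex of $\sigma^-\cup\sigma^+$. The copies of $\sigma^-$ and $\sigma^+$ at $x$ lie on different discs, while their other copies lie on the same disc. So one of $\sigma^-$ and $\sigma^+$ has a copy on each disc. Adding $P$ to $\Gamma$ and deleting the interior of this subpath gives a smaller cut graph, a contradiction.

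So $y$ is within distance $\ell$ of $x$ along the branch. Suppose that it lies on the other side. Then $P$ closes up to a cycle of length less than $2R$, which can be perturbed to cross $\Gamma$ exactly once. If this curve bounded a disc, then the disc would contain a cycle of $\Gamma$, since $\Gamma$ has minimum degree at least $2$. That is impossible because $\Sigma\setminus\Gamma$ is connected. So the cycle is non-contractible, contrary to our assumption. ∎

Divide each branch of length at least $t$ into subpaths with lengths between $t$ and $2t$, and leave the shorter branches undivided. Call the resulting subpaths *portals*. Call the copies of their ends on $\partial D$ *marks*.

**Lemma 13.** There is an outerplane graph $Q$ in $D$, whose vertices are the marks and whose outer cycle is $\partial D$, with the following properties. If each edge $xy$ has length $d(x,y)$, then all distances in $Q$ are at most $\alpha d$, and every inner face has perimeter $O(t+\operatorname{gm}(G))$.

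*Proof.* Apply Theorem 5 to $B_D$ and the marks. The branch sets are disjoint, so the edges of the minor can be drawn in $D$ without crossings.

We prune these edges as in the greedy spanner of [1]. Start with the outer cycle and consider the edges in order of increasing length. Add $xy$ only if the current distance between $x$ and $y$ exceeds $7d(x,y)$. The resulting graph $Q$ has distances at most $\alpha d$.

Consider a face of perimeter $p\ge16t$. Its edges on $\partial D$ have length at most $2t$. The last of its other edges to be added is the longest of them, and has length less than $p/8$. So four vertices of the face divide its boundary into paths of length at least $p/8$.

These four vertices also divide $\partial D$ into four arcs. A path in $Q$ that leaves the face behind an edge $xy$ and returns at the other end of that edge has length at least $d(x,y)$. So marks on opposite arcs are at distance at least $p/8$ in $Q$. Hence opposite arcs are at distance at least $p/(8\alpha)-2t$ in $B_D$.

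By planar duality and Menger's theorem, $M_D$ has that many disjoint paths between each pair of opposite arcs. These paths form a mesh, so (4) gives the bound on $p$. ∎

A mark $x$ is *bad* if $r(x)<R$. An edge of $Q$ is *bad* if both its ends are bad and its length is less than $R$. There are $O(\gamma)$ bad marks, so by outerplanarity there are $O(\gamma)$ bad edges. By Lemma 12, every other edge has length at least $t$. The two copies of a portal are either both bad or both not bad.

We now define the *coarse graph* $X$, a subcubic graph drawn in $\Sigma$.

- Across each portal that is not bad, draw one edge.
- Across each inner edge of $Q$ that is not bad and has length $\ell$, draw $\lceil\ell/t\rceil\le2\ell/t$ edges.
- In each face of $Q$ at which $\Delta\ge1$ edge ends arrive, draw a $\Delta$-wall, and attach these ends to the tops of its columns.

Let $X_D$ be obtained from $X$ by deleting the edges across portals. Its walls are arranged in a tree, so Lemma 13 gives
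$$\operatorname{tw}(X_D)=O(1+\operatorname{gm}(G)/t).\tag{5}$$

**Lemma 14.** Either $\operatorname{gm}(G)=\Omega(\operatorname{tw}(G))$ or $\operatorname{tw}(G)=O\big(t(\operatorname{tw}(X)+\gamma)\big)$.

*Proof.* Let $U$ be a $1$-well-linked set in $M$ of size $u\ge\operatorname{tw}(G)/4$. By (4), we may assume that $\operatorname{tw}(M_D)+1<u/18$.

We claim that there are at least $u/8$ edge-disjoint paths from distinct vertices of $U$ to the midpoints of distinct edges that cross $\Gamma$. Otherwise, by Menger's theorem, some set $S$ contains more than $7u/8$ vertices of $U$ and is incident with fewer than $u/8$ edges that leave $S$ or cross $\Gamma$. Lemma 1(d), applied to $M_D[S]$, then gives a cut of $M$ with fewer than $7u/24$ edges and with at least $7u/24$ vertices of $U$ on each side. This is a contradiction.

Let $U'$ be the set of edges at which these paths end. By following the paths back to $U$, we see that
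$$\text{a cut of $M$ with $i$ edges of $U'$ inside each side has at least $i/2$ edges.}\tag{6}$$

Give one end of each portal edge of $X$ a weight equal to the number of edges of $U'$ through that portal. Each weight is at most $2t$, and the total is at least $u/8-O(\gamma t)$. We may assume that the total exceeds both $u/16$ and $6t$, since otherwise $u=O(\gamma t)$.

Let $k=\operatorname{tw}(X)+1$. By Lemma 1(d), we can colour $X$ red and blue so that at most $3k$ edges are bichromatic and each colour has weight at least $u/48$. Recolour each wall entirely with the majority colour of its attachments. The attachments are $1$-well-linked, so at most $3k$ of them change colour. Now at most $6k$ edges are bichromatic. For each colour, the portal edges with both ends of that colour have total weight at least $u/48-O(kt)$.

This colours the faces of $Q$, where a face with no wall is coloured arbitrarily. Give each copy of a portal the colour of its face. The edges of $Q$ between faces of different colours have total length $O((k+\gamma)t)$. Replace each of them by a shortest path in $B_D$, and let $F$ be the mod $2$ sum of these paths.

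The mod $2$ sum of $F$ and the red copies of portals has all degrees even. So it bounds a set $S$ of triangles. An edge of $M$ leaves $S$ only if it crosses $F$ or passes through a portal whose two copies have different colours. Thus $|\delta(S)|=O((k+\gamma)t)$.

Apart from those that cross $F$, the edges through portals with two red copies lie inside $S$, and the edges through portals with two blue copies lie outside $S$. Now (6) gives $u=O((k+\gamma)t)$. ∎

### 3.4 Thickening a Wall

The next lemma turns each path in the coarse graph into $\Omega(t)$ paths. Its middle step is a variant of Robertson and Seymour's theorem on disjoint paths across a disc [23].

**Lemma 15.** For every $c$ there is $k_1$ with the following property. Suppose that $t\ge200\alpha c$, and that a flat subcubic graph $W$ of treewidth at least $k\ge k_1$ is $c$-drawn in $X$. Then $\operatorname{gm}(G)=\Omega(kt)$, where the implied constant depends only on $c$.

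*Proof.* *Choosing curves.* The graph $W$ contains a $3k'$-wall, with $k'=\Omega(k)$, that is drawn in the usual way in the planar surface $N(W)$. The edges of $W$ that miss $\Gamma$ form a minor of the strong product $X_D\boxtimes K_{O(c)}$. By (5), we are done unless they form a graph of treewidth less than $k'/4-1$, so assume that they do.

Divide the wall into a $3\times3$ array of subwalls, and treat its crossings with $\Gamma$ as vertices. In the middle-left subwall, there are at least $3k'/4$ disjoint paths from the right ends of the rows to $\Gamma$. Otherwise, the rows and columns that avoid a Menger separator would form a $(k'/4)$-mesh that misses $\Gamma$.

Do the same on the other three sides of the central subwall. We obtain at least $k'/2$ disjoint horizontal curves and at least $k'/2$ disjoint vertical curves, all with ends on $\Gamma$. After a small perturbation, each horizontal curve crosses each vertical curve exactly once, inside a vertex disc.

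Replace each curve by $b=\lfloor t/(200\alpha c)\rfloor$ triples of parallel copies in $N(W)$. Each band of $X$ is now traversed at most $\theta=6cb\le t/(32\alpha)$ times. Slide the curves along the portals so that they meet $\Gamma$ in the interiors of edges that are at least $4$ apart, and at least $4$ from the ends of the portal. The graph $\Gamma$ cuts the curves into *chords* of $D$.

*Claim.* If $\nu\ge1$ chords separate two boundary vertices $x$ and $y$, then $d(x,y)\ge4\nu-3$.

The chords meet an edge of $Q$ of length $\ell$ at most $2\theta\ell/t$ times, and they do not meet bad edges. There are three cases.

- Suppose $d(x,y)\ge t$. Move $x$ and $y$ along the boundary to their nearest marks, and join these by a shortest path in $Q$. This gives
$$\nu\le2\theta+2\theta\alpha\,(d(x,y)+2t)/t\le d(x,y)/4.$$
- Suppose $d(x,y)<t\le\max\{r(x),r(y)\}$. The claim follows from Lemma 12 and the spacing of the ends of the chords.
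- Suppose $d(x,y)$, $r(x)$ and $r(y)$ are all less than $t$. Move $x$ and $y$, along bad portals, to the nearer ends of their sides. These ends are joined in $Q$ by a path of length less than $R$. By Lemma 12, every mark on this path is bad, and hence so is every edge. So $\nu=0$, and this case does not occur.

*From chords to paths.* Fix a boundary vertex $o$. For a chord $\sigma$, let $I_\sigma$ be the set of boundary vertices that $\sigma$ separates from $o$. For $x\in I_\sigma$, let $\operatorname{dep}_\sigma(x)$ be the largest $i$ for which there are chords with $I_\sigma\supsetneq I_{\sigma_1}\supsetneq\dots\supsetneq I_{\sigma_i}\ni x$. Define
$$U_\sigma=\{v\in V(B_D): d(v,x)\le4\operatorname{dep}_\sigma(x)\text{ for some }x\in I_\sigma\}.$$

By the claim, the boundary vertices in $U_\sigma$ are exactly those of $I_\sigma$. Each triangle has zero or two edges that leave $U_\sigma$. So the duals of these edges contain a path $P_\sigma$ of $M$ that runs across $D$ between the two ends of $\sigma$. Every vertex in the shadow of $P_\sigma$ is within distance $1$ of both $U_\sigma$ and its complement.

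Let $\rho$ and $\sigma$ be disjoint chords, so that $I_\rho$ and $I_\sigma$ are nested or disjoint.

- If $I_\rho\subsetneq I_\sigma$, then $U_\sigma$ contains every vertex within distance $4$ of $U_\rho$.
- If $I_\rho\cap I_\sigma=\varnothing$, then the claim shows that $U_\rho$ and $U_\sigma$ are at distance at least $5$.

In both cases, $P_\rho$ and $P_\sigma$ have disjoint shadows in $D$. On the other hand, if $\rho$ and $\sigma$ cross once, then their ends alternate, so $P_\rho$ meets $P_\sigma$.

Keep only the middle curve of each triple. For a middle chord $\sigma$, the shadow of $P_\sigma$ lies between the paths of its two neighbours. So it meets $\partial D$ only in two *end intervals*, bounded by the ends of those neighbours. Different crossings of middle curves with $\Gamma$ give disjoint intervals of $\Gamma$.

Concatenate the paths $P_\sigma$ along each middle curve. This gives a mesh in $M$ of order at least $bk'/2$. Distinct rows have disjoint shadows in $\Sigma$, and so do distinct columns.

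*Planarity.* Let $K$ be a component of the union of the middle chords in $D$. Let $S_K\subseteq D$ be the union of the corresponding shadows. The sets $S_K$ are pairwise disjoint.

Choose a subtree of $K$ that contains the ends of all its chords. Let $D_K\subseteq N(W)$ be a thin neighbourhood of this tree in $D$. The sets $D_K$ are disjoint discs, and the ends occur in the same cyclic order around $D_K$ as around $D$.

So there is a homeomorphism $D\to D_K$ that maps each end interval of $K$ onto the corresponding interval of $D_K\cap\partial D$. We may choose these homeomorphisms to agree on intervals that are identified in $\Sigma$. Their restrictions to the sets $S_K$ then embed the union of all the shadows in the planar surface $N(W)$. Observation 11 gives $\operatorname{gm}(G)=\Omega(bk')=\Omega(kt)$. ∎

We can now prove the main result.

**Theorem 16.** For every $\varepsilon>0$ there is $C$ such that, for every $\gamma\ge1$, every graph $G$ of Euler genus at most $\gamma$ satisfies
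$$\operatorname{tw}(G)\le C\big(\gamma^{1/2+\varepsilon}\operatorname{gm}(G)+\gamma\big).$$

*Proof.* Assume that $\varepsilon<1/2$, and take $c$ from Lemma 10. Let $w=\operatorname{tw}(G)$ and $t=\lfloor w/(K\gamma)\rfloor$, where $K$ is large in terms of $\varepsilon$. We may assume that $t\ge200\alpha c$, since otherwise $w=O(\gamma)$.

As in [9], we first remove short handles. Pass to a component of largest treewidth, and embed it cellularly in a surface of minimum Euler genus. Suppose its barycentric subdivision has a non-contractible cycle of length less than $2R$. Delete the vertices of the graph on this cycle, and one end of each edge whose midpoint is on it. Every remaining component has smaller Euler genus, and we repeat.

There are at most $\gamma$ rounds, so the treewidth drops by at most $2R\gamma\le w/2$. If the final graph is planar, apply Lemma 1(a). Otherwise it satisfies the assumptions of Section 3.3.

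By Lemma 14, either $\operatorname{gm}(G)=\Omega(w)$ or the coarse graph has treewidth $\Omega(K\gamma)$. In the second case, Lemma 10 gives a flat subcubic graph of treewidth at least $\max\{k_1,\gamma^{1/2-\varepsilon}\}$ that is $c$-drawn in the coarse graph. By Lemma 15,
$$\operatorname{gm}(G)=\Omega(t\gamma^{1/2-\varepsilon})=\Omega(w/\gamma^{1/2+\varepsilon}).\qquad\text{∎}$$

## 4 Upper Bound

The exponent $1/2$ is optimal even when the grid is far larger than the genus. The examples are thickened versions of the expanders used in [25].

**Theorem 17.** Every surface of Euler genus $\gamma$ contains graphs $G$ with $\operatorname{gm}(G)$ arbitrarily large and $\operatorname{tw}(G)=\Omega(\sqrt\gamma\,\operatorname{gm}(G))$.

*Proof.* For bounded $\gamma$, use planar grids. Otherwise, take a cubic expander on $N=\Theta(\gamma)$ vertices, with $N\le\gamma-3$. It embeds in an orientable surface of Euler genus at most $N+2$, and hence in the given surface.

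Replace each vertex by a $3t$-wall with $O(t^2)$ vertices. Replace each edge by $t$ parallel edges, attached to consecutive column tops of the two walls. The resulting graph $G$ embeds in the same surface and has $O(Nt^2)$ vertices. So $\operatorname{gm}(G)=O(t\sqrt N)$, and clearly $\operatorname{gm}(G)=\Omega(t)$.

Consider a cut of $G$ with $q$ edges. Assign each wall to the side that contains most of its column tops. At most $q$ column tops are on the wrong side, so the induced cut of the expander has at most $2q/t$ edges. Hence one side has $O(q/t)$ walls and $O(q)$ column tops. Thus the $3Nt$ column tops are $\Omega(1)$-well-linked, and Lemma 1(d) gives $\operatorname{tw}(G)=\Omega(Nt)$. ∎

## 5 Excluded Minors

For a non-planar graph $H$, let $\gamma_H$ be the least integer such that $H$ embeds in every surface of Euler genus at least $\gamma_H$. Then $\gamma_H\le2|E(H)|+1$, and $\gamma_{K_h}=\Theta(h^2)$. Both orientable and non-orientable surfaces count here, so $\gamma_H$ can be much larger than the Euler genus of $H$.

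A graph is *$a$-near embeddable* in $\Sigma$ if deleting at most $a$ vertices leaves a graph $G_0\cup G_1\cup\dots\cup G_q$ with $q\le a$ such that:

- $G_0$ is embedded in $\Sigma$, and the *vortices* $G_1,\dots,G_q$ meet each other only in $G_0$.
- The vortices are assigned discs in $\Sigma$ with disjoint interiors. The disc of $G_i$ meets $G_0$ exactly in the vertices $x_1,\dots,x_m$ of $G_0\cap G_i$, which lie in this order on its boundary.
- $G_i$ has a path-decomposition $(X_1,\dots,X_m)$ with $x_l\in X_l$ and $|X_l|\le a$ for all $l$.

We use the structure theorem of Robertson and Seymour [24], with the bounds of Gorsky, Seweryn and Wiederrecht.

**Theorem 18** ([14])**.** For every non-planar $h$-vertex graph $H$ there is $a=h^{O(1)}$ with the following property. Every $H$-minor-free graph has a tree-decomposition in which each torso is $a$-near embeddable in a surface where $H$ does not embed.

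A brick of a drawn wall is *empty* if it bounds a disc whose interior misses the wall. The next lemma is essentially due to Geelen, Richter and Salazar [13]. We include the short proof.

**Lemma 19.** If a wall is drawn in a surface of Euler genus $\gamma$, then $O(\gamma)$ of its bricks at distance at least $3$ from the perimeter are not empty.

*Proof.* Choose a constant fraction of these bricks that are pairwise far apart, so that the rest of the wall is connected. Cut the surface along the chosen bricks. The rest of the wall lies in one piece $\Sigma_0$, which is incident with every chosen brick. No other piece is a disc.

A chosen brick that is incident only with $\Sigma_0$ contributes at least $1$ to the Euler genus. Any other piece, with $r$ boundary cycles, contributes at least $\max\{1,2r-2\}\ge r$. So at most $\gamma$ bricks were chosen. ∎

**Theorem 20.** For every $\varepsilon>0$ and every non-planar $h$-vertex graph $H$, every $H$-minor-free graph $G$ satisfies
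$$\operatorname{tw}(G)=O\big(\gamma_H^{1/2+\varepsilon}\operatorname{gm}(G)\big)+h^{O(1)},$$
where the implied constants depend only on $\varepsilon$. Whatever the additive term, the factor of $\operatorname{gm}(G)$ must be $\Omega(\sqrt{\gamma_H})$.

*Proof.* For the last statement, apply Theorem 17 to a surface of Euler genus $\gamma_H-1$ in which $H$ does not embed. We now prove the first.

*Choosing a torso.* Take the set $U$ from Lemma 1(c) and the tree-decomposition from Theorem 18. Some bag $V$ has the property that each component of $G-V$ contains at most half of $U$. Let $G^*$ be obtained from $G[V]$ by making the neighbourhood of each such component a clique. This is a subgraph of a torso, so it is $a$-near embeddable in a surface of Euler genus less than $\gamma_H$.

Take an optimal tree-decomposition of $G^*$. Assign each vertex of $U\cap V$ to a bag that contains it. Assign the vertices of $U$ in each component of $G-V$ to a bag that contains the neighbourhood of that component. Deleting the bag at a weighted centroid leaves at most half of $U$ in each component of $G$. Hence $\operatorname{tw}(G^*)+1\ge\operatorname{tw}(G)/4$.

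*Replacing the vortices.* In the disc of each vortex, draw $a$ tracks parallel to the boundary, and radial paths that cross all the tracks. For each bag $X_l$, use one radial path ending at $x_l$, and one more for each vortex edge within $X_l$. Let $G'$ be the embedded graph consisting of $G_0$ and these grids.

Assign tracks to the vertices of the vortex so that vertices in a common bag get different tracks. Represent each vertex by a segment of its track, joined radially to $G_0$ if it is some $x_l$. Represent each edge by part of its radial path. Thus $G^*$, with at most $a$ vertices deleted, is a minor of $G'\boxtimes K_2$. So $\operatorname{tw}(G)=O(\operatorname{tw}(G')+a)$.

By Theorem 16, either $\operatorname{tw}(G)=h^{O(1)}$, or $G'$ contains a $k$-wall with $\operatorname{tw}(G)=O(\gamma_H^{1/2+\varepsilon}k)+h^{O(1)}$. It remains to show that $k=O(\operatorname{gm}(G))+h^{O(1)}$.

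*Returning to $G$.* Call a brick *special* if it is at distance less than $3$ from the perimeter, or is not empty, or has a disc that contains the centre of a vortex disc. By Lemma 19, there are $O(\gamma_H+a)$ special bricks away from the perimeter.

Every new vertex of $G'$, and every $x_l$, is reached from a centre by a curve that meets $G'$ only in at most $a+1$ vertices. So if such a vertex is on the wall, then it is within $a+2$ bricks of a special brick.

Trim $O(a)$ layers from the perimeter. Discard the $O(a(\gamma_H+a))$ rows and columns that still come within $a+2$ bricks of a special brick, and keep every tenth one of the others. The kept rows and columns lie in $G_0$ and avoid the vortices. If two of their vertices are adjacent in $G^*$, then they are adjacent in $G_0$, and so they lie on a common brick.

Divide the kept rows and columns into *crosses*, consisting of the parts within three bricks of a crossing, and *links*, the paths between consecutive crosses. Two different pieces contain vertices adjacent in $G^*$ only if they are a cross and an incident link.

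Replace each edge that is not in $G$ by a path through a component of $G-V$ adjacent to both its ends. The neighbourhood of such a component is a clique in $G^*$. So a component is used by two pieces only if they are a cross and an incident link. In that case, add the component to the cross and shorten the link.

The result is a grid minor in $G$ of side $\Omega(k)-O(a(\gamma_H+a))$, as required. ∎

## 6 Open Problems

The first problem is to remove the $\varepsilon$ from Theorem 16. The main loss is in Lemma 7, where we sample sparsely enough that each part meets only a bounded number of paths. Is the optimal factor for large grids $\Theta(\sqrt{\gamma\log\gamma})$?

The second problem is to remove the additive terms. Some logarithmic factor is then necessary. The high-girth cubic expanders of [25] have $n$ vertices, treewidth $\Omega(n)$ and $\operatorname{gm}=O(\sqrt{n/\log n})$, and they exclude $K_h$ for some $h=O(\sqrt n)$. Does every $K_h$-minor-free graph $G$ satisfy $\operatorname{tw}(G)=O(h\sqrt{\log h}\,\operatorname{gm}(G))$? Our method does not reach this range, because Lemma 15 needs each coarse edge to stand for many paths.
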